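\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\rg}{\mathfrak r}
\newcommand{\g}{\mathfrak g}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bpa}{\bar\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{dt}[thry]{Definition}
\theoremstyle{remark}
\newtheorem{re}[thry]{Remark}

\begin{document}

\title[Extension of bundles by separation of singularities]{Extension of bundles along strictly pseudoconvex extensions by separation of singularities}
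\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_0\Subset Z_0$ be a strictly pseudoconvex extension in a complex manifold, $K\subset X_0$ a compact set and $G$ a complex Lie group. A theorem of Teleman states that a holomorphic principal $G$-bundle on $\bar X_0\setminus K$, of class $\cC^k$ or $\Lambda^r_\loc$ up to the boundary, extends to $\bar Z_0\setminus K$ whenever it extends topologically, in particular when the extension is non-critical.

We give a short proof which uses no Oka principle up to the boundary and no analysis of critical points. One factorisation lemma, valid for all the regularity classes, yields local sections whose transition maps continue holomorphically across the boundary. From there on, Grauert's classical theorem on open subsets of $\C^n$ suffices.
\end{abstract}

\subjclass[2020]{32L05, 32T15}

\maketitle

\tableofcontents

\section{Introduction}

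\subsection{Motivation and scope}

Let $D\Subset\C^n$ be a strictly pseudoconvex domain with smooth boundary, and consider a vector bundle on $\bar D$ whose transition maps are holomorphic in $D$ and smooth up to $\partial D$. Does it come from a holomorphic bundle on a neighbourhood of $\bar D$? The question goes back to Donaldson, who treated the case $n=2$ \cite[p.~102 and Appendix A]{Do}. Teleman answered it in every dimension, and for every complex structure group, in \cite{Te1}. His more recent result \cite[Theorem 1.1]{Te2} prescribes the set to which the bundle extends, allows finite boundary regularity, and allows the bundle to be undefined on a compact subset of the interior. Our purpose is to give a simpler proof of this result.

The argument of \cite{Te2}, the only one we know, passes from the smaller domain to the larger one through the convex and special pseudoconvex bumps of Henkin and Leiterer \cite{HL}. At each bump it invokes an Oka principle with boundary regularity, and most of the difficulty lies in that principle. It is drawn from three sources: \cite{DrFo} for $\cC^k$ with $k$ finite, \cite{Fo} for $\Lambda^r_\loc$, and the earlier extension theorem \cite{Te1}, combined with Grauert's theorem, for $\cC^\infty$. The first two rest on $\bpa$-estimates, approximation theorems and the gluing of sprays up to the boundary. The third uses Zorn's lemma and Catlin's boundary version of the Newlander--Nirenberg theorem.

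We keep just two ingredients from the bottom of this chain: Grauert's theorem on open Stein manifolds, and the linear $\bpa$-estimate, which we need only on strictly convex domains. The proof is simpler in the following respects.
\begin{itemize}
\item The three boundary Oka principles are replaced by one local lemma, proved here in about a page with the inverse function theorem.
\item All regularity classes are treated together. The only approximation needed is the uniform convergence $g(tz)\to g(z)$ as $t\to 1$.
\item Boundary regularity is dealt with once, at the initial boundary. The bumps used afterwards are open sets with no condition of smoothness, convexity or separation. A partition of unity produces them, whether or not there are critical points, so the bump lemmas of \cite{HL} are not needed.
\end{itemize}

The second point matters for the H\"older--Zygmund classes. In its revision of 28 November 2026, \cite{Fo} proves the Oka principle for the \emph{little} Zygmund classes, and for $\Lambda^r$ only with a loss of exponent. The statement without loss is left open there, because holomorphic approximation fails in the $\Lambda^r$-norm \cite[Theorems 1.1, 1.2 and Remark 1.3]{Fo}. That version therefore does not cover the $\Lambda^r_\loc$ case of \cite[Proposition 3.1]{Te2}. The proof below applies to the full classes $\Lambda^r_\loc$, without loss.

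\subsection{Main results}

Fix a strictly pseudoconvex extension $X_0\Subset Z_0$ in a complex manifold $\cX$ (see section \ref{sec-ext}), and write $X:=\bar X_0$, $Z:=\bar Z_0$. Fix also a compact set $K\subset X_0$, a complex Lie group $G$ with Lie algebra $\g$, and a regularity class $\rg$, which is either $\cC^k$ with $k\in\{0,1,2,\dots,\infty\}$ or $\Lambda^r_\loc$ with $0<r<\infty$.

\begin{thry}[{\cite[Theorem 1.1]{Te2}}]\label{main}
Let $\cP$ be a holomorphic principal $G$-bundle of class $\rg$ on $X\setminus K$, with underlying topological bundle $P$.
\begin{enumerate}
\item If $X_0\Subset Z_0$ is non-critical, then $\cP$ extends to a holomorphic principal $G$-bundle of class $\rg$ on $Z\setminus K$.
\item In general, for every topological principal $G$-bundle $P'$ on $Z\setminus K$ with $P'|_{X\setminus K}\simeq P$, there is such an extension which is topologically isomorphic to $P'$.
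\end{enumerate}
\end{thry}

The proof has two stages. In the first (Proposition \ref{cross}) we leave $X$ fixed and change the local sections of $\cP$. The tool is Lemma \ref{sep}: if $A$, $B$ are compact subsets of a strictly convex boundary and a $G$-valued map $g$ continues holomorphically across $A\cap B$, then $g=ab$, where $a$ continues across $A$ and $b$ across $B$. With it we correct the local sections one after another, until their transition maps define a holomorphic bundle near $\partial X$. In the second stage we enlarge the open set on which the bundle is defined, by gluing in trivial bundles (Proposition \ref{bump}).

\begin{re}
The boundary Oka principle \cite[Proposition 3.1]{Te2} now becomes a consequence, by the argument which Donaldson used for trivial bundles. Let $\cP$ be of class $\rg$ on $\bar D$, where $D$ is a relatively compact, smoothly bounded, strictly pseudoconvex domain in a Stein manifold. By Proposition \ref{cross}, $\cP$ extends holomorphically to a Stein neighbourhood which deformation retracts onto $\bar D$. A continuous section over $\bar D$ extends to this neighbourhood, where Grauert's theorem deforms it to a holomorphic one. So it is homotopic to a holomorphic section of class $\rg$ on $\bar D$.
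\end{re}

Several of the ideas are borrowed. Lemma \ref{sep} is a variant of Cartan's lemma on holomorphic matrices \cite{Ca}, and deriving such a lemma from its additive version by the inverse function theorem is a known method (see \cite{Dou}, \cite{Fo-book}). The additive splitting, by a cut-off function and a $\bpa$-equation on a slightly larger domain, is classical (compare \cite{Ke}). The form of the statement is a non-abelian analogue of the suppleness property of Bengel and Schapira \cite{BS}. Working with germs along the boundary before passing to a neighbourhood is also the approach of \cite{Te1}. The second stage is Grauert's bump method, as in \cite{HL} and \cite{Te2}, and Proposition \ref{bump} is the counterpart for open sets of \cite[Proposition 3.2 (2)]{Te2}. What we add is the correction of sections in Proposition \ref{cross}, and the observation that a factorisation found in the uniform norm is automatically of class $\rg$.

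\section{Preliminaries}

\subsection{Bundles of class \texorpdfstring{$\cC^k$}{Ck} and \texorpdfstring{$\Lambda^r_\loc$}{Lambda r}}\label{sec-bdl}

For $s>0$, we denote by $\Lambda^s(\R^m)$ the H\"older--Zygmund space $B^s_{\infty,\infty}(\R^m)$, and by $\Lambda^s(F)$ the space of restrictions of its elements to a closed set $F$. Let $Y\subset\cX$ be a submanifold of codimension $0$ with smooth, possibly empty, boundary. A map on a relatively open subset of $Y$ is of class $\cC^k$, respectively $\Lambda^r_\loc$, if in charts it is locally the restriction of a map of class $\cC^k$, respectively $\Lambda^r$. We write $|\rg|\in[0,\infty]$ for the order $k$, respectively $r$. We use two standard facts (see \cite[Chapter 2]{BCD}, \cite[section 2]{Fo}).
\begin{itemize}
\item[(R1)] If $u_1,\dots,u_p$ are of class $\rg$ and $H$ is smooth, then $H(u_1,\dots,u_p)$ is of class $\rg$.
\item[(R2)] Class $\rg$ implies class $\Lambda^s_\loc$ for real $s$ with $0<s\leq|\rg|$. Class $\Lambda^s_\loc$ with $s>|\rg|$ implies class $\rg$. A map of class $\Lambda^s_\loc$ for all $s$ is of class $\cC^\infty$.
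\end{itemize}

As in \cite{Te2}, $\cO^{\rg\,G}_Y$ is the sheaf of $G$-valued maps of class $\rg$ which are holomorphic in $\inte(Y)$, and a holomorphic principal $G$-bundle of class $\rg$ on $Y$ is a right $\cO^{\rg\,G}_Y$-torsor. For local sections $\sigma$, $\tau$ of such a bundle, $\sigma^{-1}\tau$ denotes the map $g$ with $\tau=\sigma g$. Sections $\sigma_i$ over the members of an open cover give a cocycle $(\sigma_i^{-1}\sigma_j)$, which determines the bundle. Restricting this cocycle gives the restriction of the bundle to a smaller $Y$, and regarding it as continuous gives the underlying topological bundle. An extension of $\cP$ is a bundle whose restriction is isomorphic to $\cP$.

\begin{dt}
A map $g\in\cO^{\rg\,G}_Y(V)$ is \emph{extendable} at $x\in V$ if it agrees near $x$ with a holomorphic map defined on a neighbourhood of $x$ in $\cX$. It is extendable on a set if it is extendable at each point of the set. For local sections of a bundle, we write $\sigma\sim\tau$ at $x$ if $\sigma^{-1}\tau$ is extendable at $x$.
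\end{dt}

The extendable germs at $x$ form a group, so $\sim$ is an equivalence relation. By the identity theorem, the germ at $x$ of the holomorphic extension is unique. Hence, if $g$ is extendable on a compact set $L$, these germs form a section over $L$ of the sheaf of holomorphic $G$-valued maps on $\cX$. This section is induced by a single holomorphic map on a neighbourhood $W$ of $L$ \cite[Th\'eor\`eme II.3.3.1]{God}. After shrinking $W$, that map equals $g$ on $W\cap Y$.

\subsection{Strictly convex domains}

We call a non-empty set $D\subset\C^n$ \emph{strictly convex} if $D=\{\varphi<0\}$, where $\varphi$ is a smooth function with positive definite real Hessian on an open ball, and $D$ is relatively compact in this ball. Then $D$ is convex and has smooth boundary. We need two elementary constructions.
\begin{itemize}
\item[(C1)] Given a compact set $L\subset\bar D$ and an open set $W\supset L$, there is a strictly convex $D'\supset D\cup L$ which coincides with $D$ outside a compact subset of $W$.
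\item[(C2)] A strictly pseudoconvex boundary point $x$ of $Y$ has arbitrarily small neighbourhoods in $Y$ of the form $\bar D$, with $D$ strictly convex in a holomorphic chart.
\end{itemize}
For (C1), take $D'=\{\varphi-\varepsilon\theta<0\}$, where $\varepsilon>0$ is small and $\theta\geq0$ is smooth, positive on $L$, and compactly supported in the intersection of $W$ with the ball.

For (C2), Narasimhan's lemma \cite[section 3.2]{Kr} gives a chart centred at $x$ in which $Y$ has a local defining function $\varphi$ with positive definite real Hessian. Work on a small ball $\{|z|<2\eta\}$ and take $D=\{\varphi+\psi<0\}$, where $\psi\geq0$ is smooth and convex, vanishes near $0$, and exceeds $\sup|\varphi|$ for $|z|\geq\eta$.

\subsection{Strictly pseudoconvex extensions}\label{sec-ext}

From \cite[Definitions 2.1 and 2.6]{HL} we use only the following. The open sets $X_0\Subset Z_0\Subset\cX$ are smoothly bounded, and there is a strictly plurisubharmonic function $\rho$, of class at least $\cC^2$, on an open neighbourhood $N$ of $Z\setminus X_0$, such that
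$$
X_0\cap N=\{\rho<0\},\qquad Z_0\cap N=\{\rho<1\},\qquad d\rho\neq0\ \text{ on }\partial X\cup\partial Z.
$$
In the non-critical case $d\rho\neq0$ on all of $Z\setminus X_0$.

We shrink $N$ to the union of $Z\setminus X_0$ with thin collars of $\partial X$ and $\partial Z$, so that $N\cap K=\emptyset$. We may assume $\{\rho=0\}=\partial X$: any other zeros form a compact subset of $Z_0\setminus X$, and they disappear when a small cut-off function is added to $\rho$. Put
$$
M:=(X_0\setminus K)\cup N,\qquad \Omega_t:=(X_0\setminus K)\cup\{\rho<t\}\quad(t>0).
$$
Then $M$ retracts onto $Z\setminus K$. For small $\varepsilon>0$ the set $\{0\leq\rho\leq1+\varepsilon\}$ is compact, and $\{0\leq\rho<\varepsilon\}$ is an arbitrarily thin outer collar of $\partial X$. In particular $\Omega_\varepsilon$ deformation retracts onto $X\setminus K$.

\section{The proof of the main theorem}

Here are the two analytic results which we quote. The first is due to Grauert \cite{Gr1}, \cite{Gr2}; see also \cite[Theorem 5.4.4 and Proposition 5.6.1]{Fo-book}.

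\begin{pr}\label{Grauert}
Every continuous section of a holomorphic principal $G$-bundle over a Stein manifold (without boundary) is homotopic to a holomorphic section.
\end{pr}

The second is the familiar gain of half a derivative for $\bpa$ (compare \cite{GrSt}). In the form below it is contained in \cite[Theorem 1.1]{Ya}, with $q=1$, since a strictly convex domain has type at most $2$ and $L^\infty\subset B^0_{\infty,\infty}$.

\begin{pr}\label{dbar}
Let $D\subset\C^n$ be strictly convex. There is a bounded linear operator $S$ from the continuous $(0,1)$-forms on $\bar D$, with the uniform norm, to $\Lambda^{1/2}(\bar D)$, such that:
\begin{enumerate}
\item if $\bpa\alpha=0$ in $D$, then $\bpa S\alpha=\alpha$ in $D$, in the sense of distributions;
\item if $\alpha$ has coefficients in $\Lambda^s(\bar D)$ for some $s>0$, then $S\alpha\in\Lambda^{s+1/2}(\bar D)$.
\end{enumerate}
\end{pr}

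We prove two extension results. The first carries the bundle across $\partial X$, and uses only that $X$ is compact with strictly pseudoconvex boundary.

\begin{pr}\label{cross}
Every holomorphic principal $G$-bundle $\cP$ of class $\rg$ on $X\setminus K$ extends to a holomorphic principal $G$-bundle on $(X_0\setminus K)\cup W$, for some open neighbourhood $W$ of $\partial X$ in $\cX\setminus K$.
\end{pr}

\begin{proof}
By (C2) we can write $\partial X=F_1\cup\dots\cup F_m$ with
$$
F_j\subset V_j\subset\bar D_j\subset X\setminus K,
$$
where $F_j$ is compact, $V_j$ is open in $X$, $D_j$ is strictly convex in a chart, and $\cP$ has a section $\sigma_j$ over $V_j$. Near $F_j$ the sets $X$ and $\bar D_j$ coincide. We claim that the sections can be chosen so that
\begin{equation}\label{compatible}
\sigma_i\sim\sigma_j\quad\text{on }F_i\cap F_j\quad\text{for all }i,j.
\end{equation}

Suppose that this holds among $\sigma_1,\dots,\sigma_{j-1}$. We modify only $\sigma_j$, and work in the chart of $D_j$. For $i<j$, the set $F_i\cap F_j$ is a finite union of compact pieces, each contained in an open ball $U$ with $\bar D_j\cap\bar U\subset V_i\cap V_j$. List the pieces for all $i<j$ as $B_1,\dots,B_p$, and let $i_l$ and $U_l$ be the index and the ball belonging to $B_l$.

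Assume that $\sigma_j\sim\sigma_{i_q}$ on $B_q$ for all $q<l$, and put
$$
A:=B_1\cup\dots\cup B_{l-1},\qquad g:=\sigma_j^{-1}\sigma_{i_l}\ \text{ on }\bar D_j\cap\bar U_l.
$$
For $q<l$ we have $\sigma_j\sim\sigma_{i_q}\sim\sigma_{i_l}$ on $B_q\cap B_l\subset F_{i_q}\cap F_{i_l}$. So $g$ is extendable on $A\cap B_l$. Lemma \ref{sep} below gives $a\in\cO^{\rg\,G}_{\bar D_j}(\bar D_j)$ such that $a$ is extendable on $A$ and $a^{-1}g$ is extendable on $B_l$. This means that
$$
\sigma_ja\sim\sigma_j\ \text{ on }A,\qquad \sigma_ja\sim\sigma_{i_l}\ \text{ on }B_l.
$$
After replacing $\sigma_j$ by $\sigma_ja$ we therefore have $\sigma_j\sim\sigma_{i_q}$ on $B_q$ for all $q\leq l$. Induction on $l$, and then on $j$, proves \eqref{compatible}.

By section \ref{sec-bdl}, $\sigma_i^{-1}\sigma_j$ has a holomorphic extension $g_{ij}$ to a neighbourhood of $F_i\cap F_j$ in $\cX$. By uniqueness, $g_{ij}g_{jk}=g_{ik}$ near $F_i\cap F_j\cap F_k$. Let $W_i$ be the $\eta$-neighbourhood of $F_i$ for a metric on $\cX$. By compactness, for small $\eta$ we have $W_i\cap X\subset V_i$, and $(g_{ij})$ is a cocycle for the cover $(W_i)$ which restricts to $(\sigma_i^{-1}\sigma_j)$ on $X$. It defines a holomorphic bundle on $W:=\bigcup_iW_i$, together with an isomorphism of its restriction to $W\cap X$ with $\cP|_{W\cap X}$. Gluing it to $\cP|_{X_0\setminus K}$ by this isomorphism over $W\cap X_0$ gives the required extension.
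\end{proof}

The second result concerns open sets only.

\begin{pr}\label{bump}
Let $\Omega,V\subset\cX$ be open sets such that $\Omega\cap V$ is Stein or empty, and let $Q$ be a topological principal $G$-bundle on $\Omega\cup V$ which is trivial over $V$. Then every holomorphic principal $G$-bundle $\cQ$ on $\Omega$ which is topologically isomorphic to $Q|_\Omega$ extends to a holomorphic bundle on $\Omega\cup V$ which is topologically isomorphic to $Q$.
\end{pr}

\begin{proof}
Identify $\cQ$ topologically with $Q|_\Omega$ and choose a continuous section $\tau$ of $Q$ over $V$. Proposition \ref{Grauert} gives a homotopy $(\tau_t)$ of sections over $\Omega\cap V$ from $\tau_0=\tau|_{\Omega\cap V}$ to a holomorphic section $\tau_1$. Use $(\tau_t)$ to glue $\cQ\times[0,1]$ to the trivial bundle over $V\times[0,1]$. The result is a topological bundle over $(\Omega\cup V)\times[0,1]$, so its restrictions to $t=0$ and $t=1$ are isomorphic. The first is $Q$, and the second is a holomorphic extension of $\cQ$.
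\end{proof}

We now prove the lemma used in Proposition \ref{cross}.

\begin{lm}[Separation of singularities]\label{sep}
Let $D\subset\C^n$ be strictly convex and $U\subset\C^n$ an open ball. Let $g:\bar D\cap\bar U\to G$ be continuous, of class $\rg$ on $\bar D\cap U$ and holomorphic on $D\cap U$. Let $A\subset\partial D$ and $B\subset\partial D\cap U$ be compact sets such that $g$ is extendable on $A\cap B$. Then there is $a\in\cO^{\rg\,G}_{\bar D}(\bar D)$ such that $a$ is extendable on $A$ and $a^{-1}g$ is extendable on $B$.
\end{lm}

\begin{proof}
\emph{Step 1: reduction to disjoint sets.} Extend $g$ holomorphically to a neighbourhood $W\subset U$ of $A\cap B$. By (C1), enlarge $D$ within a compact subset of $W$ to a strictly convex domain $D_1\supset A\cap B$. The hypotheses then hold for $D_1$ and the disjoint sets $A\cap\partial D_1$, $B\cap\partial D_1$. A solution for these data restricts to a solution on $\bar D$, because the remaining points of $A$ and $B$ lie in $D_1$, where extendability is automatic.

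So assume $A\cap B=\emptyset$. If $B$ is empty, a constant $a$ will do. Otherwise $D\cap U\neq\emptyset$, and we place the origin in this set.
\smallskip

\emph{Step 2: additive splitting.} Let $E$ be the Banach space of continuous maps $\bar D\cap\bar U\to\g$ which are holomorphic on $D\cap U$, with the uniform norm. Choose a smooth function $\chi:\C^n\to[0,1]$ with compact support in $U$, equal to $0$ near $A$ and to $1$ near $B$. By (C1) there is a strictly convex $D'\supset D\cup A\cup B$ which coincides with $D$ near $\supp(d\chi)$. For $f\in E$, the form $f\bpa\chi$, extended by zero, is therefore continuous on $\bar D'$ and $\bpa$-closed in $D'$. Apply the operator $S$ of $D'$ componentwise, and put
$$
Rf:=S(f\bpa\chi)\ \text{ on }\bar D',\qquad Tf:=\chi f-Rf\ \text{ on }\bar D,
$$
where $\chi f$ is also extended by zero. By Proposition \ref{dbar}, the operator $R:E\to\Lambda^{1/2}(\bar D',\g)$ is bounded, and for $s>0$
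\begin{equation}\label{gain}
f\text{ is of class }\Lambda^s_\loc\text{ on }\bar D\cap U\quad\Longrightarrow\quad Rf\in\Lambda^{s+1/2}(\bar D',\g).
\end{equation}
The map $Tf$ is continuous on $\bar D$ and holomorphic on $D$. The map $Rf$ is holomorphic on $D'\setminus\supp(d\chi)$, which is a neighbourhood of $A\cup B$ in $\C^n$, and
\begin{equation}\label{nearAB}
Tf=-Rf\ \text{ near }A,\qquad f-Tf=Rf\ \text{ near }B.
\end{equation}

\emph{Step 3: multiplicative splitting.} Let $\log$ be the local inverse of $\exp:\g\to G$ at $0$. The map $(v,w)\mapsto\log(\exp v\exp w)$ is holomorphic near $(0,0)$, with linear part $v+w$. Hence
$$
\Psi(f):=\log\big(\exp(Tf)\exp(f-Tf)\big)
$$
defines a holomorphic map from a neighbourhood of $0$ in $E$ to $E$, with $\Psi(0)=0$ and $d\Psi_0=\mathrm{id}$. By the inverse function theorem, $\Psi$ is invertible near $0$.

For $0<t<1$, the map $g_t(z):=g(tz)$ is holomorphic on a neighbourhood of the convex set $\bar D\cap\bar U$, and $g_t\to g$ uniformly on this set as $t\to1$. So for $t$ close to $1$ we can define elements of $E$ by
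$$
h:=\log(g\,g_t^{-1}),\qquad f:=\Psi^{-1}(h),
$$
and both tend to $0$ as $t\to1$. Put $a:=\exp(Tf):\bar D\to G$. Then
$$
a^{-1}g=\exp(f-Tf)\,g_t.
$$
By \eqref{nearAB}, $a$ continues holomorphically across $A$, and $a^{-1}g$ across $B$.
\smallskip

\emph{Step 4: regularity.} It remains to show that $a$ is of class $\rg$. Pointwise, the equation $h=\Psi(f)$ reads $h=\Phi(\chi,Rf,f)$, where
$$
\Phi(c,u,v):=\log\big(\exp(cv-u)\exp((1-c)v+u)\big)
$$
is smooth near the segment $I:=[0,1]\times\{0\}\times\{0\}$ in $\R\times\g\times\g$. Since $\Phi(c,0,v)=v$, the map $(c,u,v)\mapsto(c,u,\Phi(c,u,v))$ fixes $I$ pointwise and has invertible differential along $I$. It is thus a diffeomorphism on a neighbourhood of $I$. Fix $t$ so close to $1$ that $(\chi,Rf,f)$ takes its values in this neighbourhood. If $H$ denotes the last component of the inverse diffeomorphism, then
\begin{equation}\label{boot}
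f=H(\chi,Rf,h).
\end{equation}
Here $H$ and $\chi$ are smooth, and $h$ is of class $\rg$ on $\bar D\cap U$.

Suppose that $Rf\in\Lambda^s(\bar D',\g)$ with $0<s\leq|\rg|$. By \eqref{boot}, (R1) and (R2), $f$ is of class $\Lambda^s_\loc$ on $\bar D\cap U$. By \eqref{gain}, $Rf\in\Lambda^{s+1/2}(\bar D',\g)$. Starting from $s=1/2$, we reach an exponent greater than $|\rg|$, or all exponents if $|\rg|=\infty$. So $Rf$ is of class $\rg$. By \eqref{boot} the same holds for $f$ on $\bar D\cap U$, and hence for $a=\exp(\chi f-Rf)$ on $\bar D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) In the non-critical case, the flow of a smooth vector field $\xi$ with $d\rho(\xi)<0$ on $Z\setminus X_0$ gives a retraction $Z\setminus K\to X\setminus K$. The pull-back of $P$ by this retraction extends $P$, so (1) follows from (2).
\smallskip

(2) We use the notation of section \ref{sec-ext}. Extend $P'$ to $M$ by means of the retraction $M\to Z\setminus K$. By Proposition \ref{cross}, $\cP$ extends to a holomorphic bundle $\cQ$ on $\Omega_\varepsilon$ for some small $\varepsilon>0$. Since $\Omega_\varepsilon$ deformation retracts onto $X\setminus K$, the bundle $\cQ$ is topologically isomorphic to $P'|_{\Omega_\varepsilon}$.

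Cover the compact set $\Sigma:=\{0\leq\rho\leq1+\varepsilon\}$ by coordinate balls $U_1,\dots,U_m\subset N$. Choose smooth functions $\chi_i\geq0$, compactly supported in $U_i$, whose sum is at most $1$ everywhere and equals $1$ on $\Sigma$. Take $\delta=1/\nu$, with the integer $\nu$ so large that all the functions
$$
\rho_i:=\rho-\delta(\chi_1+\dots+\chi_i),\qquad 0\leq i\leq m,
$$
are plurisubharmonic on $N$. For $\varepsilon\leq t\leq1+\varepsilon-\delta$, the open sets $\Omega^i_t:=(X_0\setminus K)\cup\{\rho_i<t\}$ satisfy
$$
\Omega_t=\Omega_t^0\subset\Omega^1_t\subset\dots\subset\Omega_t^m=\Omega_{t+\delta}.
$$
For $1\leq i\leq m$ put $V:=\Omega^i_t\cap U_i$. Then
$$
\Omega_t^{i-1}\cup V=\Omega_t^i,\qquad \Omega_t^{i-1}\cap V=\{x\in U_i\mid\rho_{i-1}(x)<t\}.
$$
The latter is a sublevel set of a plurisubharmonic function in a ball, so it is pseudoconvex, hence Stein or empty. Moreover $P'$ is trivial over the ball $U_i\supset V$. Thus Proposition \ref{bump} applies to each inclusion $\Omega_t^{i-1}\subset\Omega_t^i$, with $Q=P'|_{\Omega_t^i}$.

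Apply it $\nu m$ times, taking $t=\varepsilon,\varepsilon+\delta,\dots,1+\varepsilon-\delta$ in turn. This extends $\cQ$ to a holomorphic bundle on $\Omega_{1+\varepsilon}\supset Z\setminus K$ which is topologically isomorphic to $P'|_{\Omega_{1+\varepsilon}}$. Its restriction to $Z\setminus K$ is a holomorphic principal $G$-bundle of class $\rg$ which extends $\cP$ and is topologically isomorphic to $P'$.
\end{proof}

\end{document}
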